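# A system with the largest possible number of stable vacuum states

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an Ising system with short-range pair interactions in a $d$-dimensional box of side $N$, $d\ge2$, which stores $cN^{d-1}$ bits for a time $\exp(cN^{d-1})$ at fixed low temperature. The interactions need no tuning. The memory survives every sufficiently weak perturbation, including stray fields, errors in the couplings and summable long-range forces. No short-range system has a lifetime with a larger exponent, or stores a larger order of bits for this time, even without perturbations. In three dimensions this replaces the $3N$ bits and barriers of order $N$ of Savvidy's plaquette memory by order $N^2$ bits and barriers of order $N^2$.

## 1 Introduction

A spin system with many vacuum states separated by high barriers can serve as a dense passive memory. Savvidy [1] proposed the three-dimensional plaquette Ising model for this purpose, and showed how to generate its four-spin term from pair interactions. Its roughly $2^{3N}$ ground states differ by flips of whole planes, and a flip meets a barrier of order $N$. The degeneracy depends on exactly tuned couplings. A weak magnetic field already favours some planes by an energy of order $N^2$.

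Later work has advanced in two directions. The first concerns capacity. Bravyi, Poulin and Terhal [2] bounded the number of bits in a local code, and Yoshida [3] approached their bound with fractal codes. Lin, Wills and Hsieh [4] obtained order $N^{d-1}$ bits with energy barrier of order $N^{d-1}$, which is a statement about zero temperature. At positive temperature, Yuan [5] constructed quantum memories whose capacity and log-lifetime are both $N^{d-2}$ up to logarithms.

The second direction is stability against perturbations. Wegner's three-dimensional gauge theory keeps three bits in a weak field [6,7]. Thorngren [8] proved a lifetime $e^{cN}$ for it under all weak local perturbations. Balasubramanian, Davydova, Lin and Thorngren [10] proved that a two-dimensional model from [9] is thermally and perturbatively stable. It stores $N^\gamma$ bits for a time $\exp(N^\alpha)$, for some positive exponents that are traded against each other. This is the closest earlier result known to us.

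Here we obtain the optimal capacity, the optimal lifetime and perturbative stability in one system, in every dimension and without logarithmic losses.

A perturbation is a sum $V=\sum_AV_A$, where $V_A$ depends on the spins in a set $A$. We measure it by
$$\|V\|_\mu=\max_i\sum_{A\ni i}\mu^{|A|}\max|V_A| .$$
The sets $A$ need not be connected or have small diameter. The dynamics is the heat-bath dynamics, in which every spin is resampled at rate one.

**Theorem 1.** *For each $d\ge2$ there are positive constants $b,c,\mu,\beta_0$ with the following property. For all large $N$ there is an Ising Hamiltonian $H$ on $\{1,\dots,N\}^d$ with at most $b$ spins per site, consisting of pair couplings and fields of strength and range at most $b$. There are $2^k$ disjoint sets of spin states $\Omega_z$, with $k\ge cN^{d-1}$, each containing a ground state. If $\beta\ge\beta_0$ and $\beta\|V\|_\mu\le1$, then the Gibbs measure $\pi$ of $H+V$ satisfies, for every $z$:*

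1. *$\pi(\Omega_z)\ge(1-1/N)\,2^{-k}$.*
2. *The dynamics started from $\pi(\cdot\,|\,\Omega_z)$ leaves $\Omega_z$ before time $t$ with probability at most $t\exp(-cN^{d-1})$.*

The sets $\Omega_z$ do not depend on $\beta$ or $V$, so the reader of the memory need not know the perturbation. Starting from the Gibbs state of a valley is the usual thermal encoding, as in [5,10].

**Theorem 2.** *Fix $\beta$ and bounds on the density, range and strength of a spin system in the same box. There is a constant $C$ such that, for every initial distribution and every $t\ge2$, the mutual information between the states at times $0$ and $t$ satisfies*
$$I(s_0;s_t)\le\min\left\{\frac{CN^d}{(\ln t)^{1/(d-1)}},\ \frac{e^{CN^{d-1}}}{t}\right\}.$$

Thus at most $O(N^{d-1})$ bits survive to time $\exp(cN^{d-1})$, and nothing survives to time $\exp(2CN^{d-1})$. Theorem 2 concerns the information capacity studied for the Ising model in [11]. It follows from standard inequalities and is proved in the Appendix.

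The construction draws on several known ideas. The ground states are histories of a fault-tolerant circuit, as in [12], and are hidden from perturbations by local symmetries, as in [8–10]. Constant rate comes from concatenating codes of growing length [13,14]. The carrier and pad of Section 2 resemble the flag circuits of [15], and the decomposition of defects into clusters follows [16,17].

Two further steps give the optimal exponent. We bound the entropy of the unrepaired defects by a constant per defect, and choose a code that avoids every error they can cause. We also treat thermal defects and perturbation terms together in one Peierls argument with nonnegative weights.

## 2 System with hidden and repairable ground states

### Circuits

A *register* of width $W$ is a vector in $\mathbb F_2^W$. A *circuit* is a layered network of gates joined by wires, each wire carrying a register. A gate $u$ has one or two inputs and equally many outputs, and requires their values to lie in a linear subspace $\mathcal R_u$. The layers will be a direction in space. Wires at the ends of a circuit are open.

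A *configuration* $\sigma$ assigns values to all wires. Its *syndrome* at $u$ is the class of its restriction $\sigma_u$ modulo $\mathcal R_u$. A *solution* has zero syndrome everywhere. A wire is *internal* to a set of gates if no gate outside the set is attached to it.

Every gate below is a composition of at most $10W$ *letters* of three kinds:

- $\mathsf Z_\lambda$: the output equals the input $x$, and the linear functional $\lambda$ vanishes on $x$.
- $\mathsf X_v$: the output is $x$ or $x+v$.
- Addition of one bit to another.

We first implement such gates by gates on narrower registers.

### Steps

Take $\nu\ge4$ adjacent lanes of registers of width $W$. In each register, one bit is scratch and the other $W-1$ bits are the *payload* $x_i$. A *step* consists of active gates on the lanes
$$(1,2),(2,3),\dots,(\nu-1,\nu),(\nu-1,\nu),\dots,(1,2),$$
in this order. All other gates are idle, that is, they are identities. An idle layer precedes and follows every active gate.

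The first gate chooses a free bit $\xi$ and makes two copies. One copy, the *pad*, stays in the scratch bit of lane 1. The other, the *carrier*, travels through the scratch bits to lane $\nu$ and back. On the way out it visits each lane once: lanes 1 and 2 at the first gate, and lane $i+1$ at the gate $(i,i+1)$. The last gate requires the carrier to equal the pad.

There are two kinds of step.

- In a $\mathsf Z$-step for $\lambda=\sum\lambda_i(x_i)$, the visit to lane $i$ adds $\lambda_i(x_i)$ to the carrier.
- In an $\mathsf X$-step for $v=(v_i)$, the visit adds $v_i$, multiplied by the carrier, to $x_i$.

Active gates leave unused scratch bits unconstrained on both input and output. These bits can therefore be changed freely along any chain of idle gates, and we ignore them. On the payloads, a step imposes exactly $\mathsf Z_\lambda$ or $\mathsf X_v$. For a $\mathsf Z$-step we put $v=0$.

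**Lemma 1.** *Let $u$ be an active gate of a step, on lanes $i,i+1$.*

*(a) If all other gates are satisfied, the output payload is the input payload plus a multiple of $v$ plus a vector supported on lanes $i,i+1$.*

*(b) Let $e$ be a solution of the step. Let $x'$ be an input payload that agrees with that of $e$ on lanes $i,i+1$, with $\lambda(x')=0$ in a $\mathsf Z$-step. Then some solution with input $x'$ agrees with $e$ on the wires of $u$. In an $\mathsf X$-step it has the same bit $\xi$ as $e$.*

*Proof.* (a) A $\mathsf Z$-step changes no payload outside $u$. In an $\mathsf X$-step we must show that the carrier has the same value at all visits outside $u$. This is clear if $u$ is the first gate or a returning gate. Otherwise the pad is intact, and the final comparison forces the values before and after $u$ to agree.

(b) Keep the same $\xi$, unless $u$ is an outgoing gate of a $\mathsf Z$-step other than the first. In that case the pad is not on the wires of $u$, and we choose $\xi$ so that the carrier entering $u$ has the required value. ∎

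### Gadgets

Let $m\ge8$ be divisible by 4. On $m$ lanes of payloads define
$$\mathcal C=\Big\{x:\sum_{i\text{ odd}}x_i=\sum_{i\text{ even}}x_i=0\Big\},\qquad \mathcal G=\{x:\ x_i\text{ depends only on the parity of }i\}.$$
Then $\mathcal G\subset\mathcal C$. We use two properties:

- No nonzero word of $\mathcal C$ is supported on two adjacent lanes.
- Words of $\mathcal G$ take arbitrary values on two adjacent lanes.

Both remain true for two copies placed side by side, which we denote by the same letters.

Fix a basis of $\mathcal C/\mathcal G$ for one copy, and call one coordinate the *spare bit*. The others form a *logical register* of width
$$W'=(m-4)(W-1)-1. \tag{1}$$

Let $\mathcal G\subset\mathcal X\subset\mathcal Z\subset\mathcal C$ be subspaces. A *round* consists of $\mathsf Z$-steps for functionals defining $\mathcal Z$, followed by $\mathsf X$-steps for vectors spanning $\mathcal X$. A *phase* is two identical rounds. On its input $x$ and output $y$ it imposes exactly
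$$x,y\in\mathcal Z,\qquad x+y\in\mathcal X. \tag{2}$$

A phase can thus realize any $\mathsf Z_\lambda$ or $\mathsf X_v$ on $\mathcal C/\mathcal G$. Four phases add a logical bit $p$ to a logical bit $p'$, using the spare bit $a$: free $a$; require $a=p$; add one free bit to both $a$ and $p'$; require $a=0$.

The *gadget* of a gate of width $W'$ realizes its letters by phases, and begins and ends with a phase that frees the spare bits. Gadgets are *exact*: boundary values extend to a solution if and only if their payloads lie in $\mathcal C$ and their logical values satisfy the gate.

We pad with trivial phases, trivial steps and idle layers. All gadgets then have the same depth, polynomial in $W'$, and the graph of a gadget depends only on whether it acts on one register or two.

Replace every gate of a circuit, idle or not, by its gadget. In the new circuit, a *burst* is an active gate together with the maximal idle chains attached to it. No two active gates share a wire, so any connected set of gates in two consecutive layers lies in a burst.

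Let $\Gamma$ be the gadget containing the active gate $u$ of a burst, and let $\Gamma^+$ be its union with the adjacent gadgets. The burst lies in $\Gamma^+$ and does not reach the wires leading to other gadgets.

**Lemma 2.** *(a) A configuration satisfying all gates of $\Gamma^+$ outside the burst can be made a solution of $\Gamma^+$ by changing only wires internal to $\Gamma^+$.*

*(b) For every solution $e$ of $\Gamma^+$, there is a solution $g$ supported on wires internal to $\Gamma^+$ that agrees with $e$ on the wires of the burst.*

*Proof.* (a) Give each idle chain of the burst the value at its far end. Now only $u$ can be violated. Let $x,y$ be the input and output of its phase. By Lemma 1(a), $x+y\in\mathcal X+\epsilon$, with $\epsilon$ supported on two adjacent lanes.

One round is intact, so one of $x,y$ lies in $\mathcal Z$. The other lies in $\mathcal C$, because it borders intact phases. Hence $\epsilon\in\mathcal C$, so $\epsilon=0$ and (2) holds. If a register of that other word is at an open end of the circuit, we first subtract from it the corresponding part of $\epsilon$. Finally, replace the inside of the phase by a solution with these boundary values.

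(b) Let $v$ and $\xi$ belong to the step containing $u$, in the solution $e$. This step occurs in both rounds of its phase. For $\gamma\in\mathcal G$, let the payload be $\gamma+\xi v$ between the two occurrences, and $\gamma$ everywhere else in $\Gamma$. All steps allow this, because $\gamma+\xi v\in\mathcal X\subset\mathcal Z$.

Choose $\gamma$ so that the input of the step containing $u$ agrees with $e$ on the two lanes of $u$. Lemma 1(b) gives a solution of $\Gamma$ that agrees with $e$ at $u$. Its logical boundary values are zero. By exactness it extends to the adjacent gadgets, with zero on their remaining boundary wires. Agreement at $u$ propagates along the idle chains. ∎

### The hierarchy

Put $W_0=4$ and $m_j=2^{j+3}$. Define $W_j$ from $W_{j-1}$ and $m_j$ by (1), and let $L_j=m_1\cdots m_j$. Since $W_j\ge(m_j-4)(W_{j-1}-2)$, and since $\sum1/m_j$ and $\sum1/W_j$ converge,
$$c_0L_j\le W_j\le4L_j \tag{3}$$
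for a constant $c_0>0$.

Start from a circuit of width $W_J$, called level $J$, and replace gates by gadgets $J$ times. Level 0 is the *physical* circuit. A gate of level $j$ becomes a connected *block* of physical gates, with at most $2L_j$ lanes and $U_j$ layers. By induction, blocks are exact: their boundary words must be valid encodings of logical values that satisfy the gate, and all such boundary words extend.

We have $\ln U_j=O(j^3)$. By further padding we also arrange $U_j\ge320L_{j-1}U_{j-1}$.

Distances between physical gates are graph distances along wires. Let $J=2M$ and put
$$r_i=U_{2i}/4,\qquad R_i=10L_{2i+1}U_{2i+1}.$$
Then $r_i\le R_i\le r_{i+1}/8$.

**Lemma 3.** *Let $i<M$. Let $Q$ be a set of physical gates of diameter at most $r_i$, and let $Q^+$ be its $R_i$-neighbourhood.*

*(a) (Repair.) If $\sigma$ satisfies all gates of $Q^+\setminus Q$, then $\sigma+h$ satisfies all gates of $Q^+$ for some $h$ supported on wires internal to $Q^+$.*

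*(b) (Hiding.) If $e$ satisfies all gates of $Q^+$, then some solution $g$ supported on wires internal to $Q^+$ agrees with $e$ on the wires of $Q$.*

*Proof.* A ball of radius $r_i$ is connected and meets at most two consecutive layers of level $2i$. So $Q$ lies in the blocks of one burst of that level. The corresponding $\Gamma^+$ is connected and has at most $R_i$ physical gates, so it lies in $Q^+$.

Read the logical values of level $2i$ from the satisfied blocks, choose any missing values arbitrarily, and apply Lemma 2. Then lift the result by exactness. In (a), keep the old physical words on the wires leaving $\Gamma^+$. In (b), use zero on those wires and use $e$ on the blocks of the burst. ∎

### Sparse sets and their cores

For a set $S$ of physical gates, put $S_0=S$. Obtain $S_{i+1}$ by deleting from $S_i$ its $R_i$-components of diameter at most $r_i$. Here an $R$-component is a class of gates connected by jumps of length at most $R$. The deleted components are the *clusters of rank $i$*. The remainder $S_M$ is the *core* of $S$.

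Enlarging a set only enlarges its components. By induction,
$$S\subset S'\quad\Longrightarrow\quad\operatorname{core}S\subset\operatorname{core}S'. \tag{4}$$

**Lemma 4.** *(a) If $S$ contains all gates violated by $\sigma$, there is a configuration with the syndrome of $\sigma$ on $\operatorname{core}S$ and zero syndrome elsewhere.*

*(b) A configuration violating only gates of $\operatorname{core}S$ can be made zero on the wires of $S\setminus\operatorname{core}S$ by adding solutions whose supports have diameter less than $U_J$.*

*Proof.* A cluster of rank $i$ is farther than $R_i$ from all other clusters of rank at least $i$, and from the core. For (a), apply Lemma 3(a) to the clusters in order of increasing rank. For (b), apply Lemma 3(b) in order of decreasing rank. No application disturbs a cluster that has already been treated. ∎

Call a set *dense* if it is $R_{M-1}$-connected and, for every $i<M$, each of its $R_i$-components has at least $2^{i+1}$ gates. Our circuits will be drawn in $\mathbb Z^d$ with bounded density and bounded wire length. A ball of radius $R_i$ therefore has at most $b_i=O(R_i^d)$ gates.

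**Lemma 5.** *The $R_{M-1}$-components of a core are dense. There is a constant $\kappa$, independent of $M$, such that at most $\kappa^p$ dense sets of size $p$ contain a given gate.*

*Proof.* We claim that if $x\in S_{i+1}$, its $R_i$-component $Y$ in $S_i$ has at least $2^{i+1}$ gates within distance $r_{i+1}/4$ of $x$.

Since $Y$ has diameter greater than $r_i$, it contains a gate $y$ with $r_i/2<\operatorname{dist}(x,y)\le r_i/2+R_i$. The balls of radius $r_i/4$ about $x$ and $y$ are disjoint. Each contains at least $2^i$ gates of $Y$, by induction, or trivially if $i=0$. Both lie within distance $2R_i\le r_{i+1}/4$ of $x$. This proves the claim. Later stages keep or delete $Y$ as a whole, so the components of the core are dense.

Now take a minimal spanning tree of a dense set of size $p$. Say that an edge has class $i$ if its length lies in $(R_{i-1},R_i]$, where $R_{-1}=0$. There are at most $p2^{-i}$ such edges, by the bound on the sizes of the $R_{i-1}$-components.

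Describe the tree by its shape as a rooted plane tree, with at most $4^p$ choices, and by a label on each edge. The label gives the class $i$ and one of $b_i$ positions for the child. Give such a label the weight $(2^{i+1}b_i)^{-1}$. The weights of all labels sum to at most one, so all descriptions together have weight at most $4^p$. Each dense set has a description of weight at least $\prod_i(2^{i+1}b_i)^{-p2^{-i}}$. We may therefore take
$$\kappa=4\prod_{i\ge0}(2^{i+1}b_i)^{2^{-i}},$$
which is finite because $\ln b_i=O((i+1)^3)$. ∎

## 3 System with $2^{cN^{d-1}}$ stable vacuum states

Let $M$ be the least integer with $2^M\ge(d+1)\log_2N$. From now on write $W=W_J$ and $L=L_J$. Since $J=\Theta(\ln\ln N)$,
$$L,\ W,\ U_J,\ R_{M-1}=N^{o(1)},\qquad W/\ln N\to\infty. \tag{5}$$

### The top-level circuit

We use the following standard property of random bipartite graphs [18]. There are constants $\Delta,\delta>0$ such that, for every large even $n$, some graph has:

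- $n$ *variables* of degree at most $\Delta$, and $n/2$ *checks* of degree at most $2\Delta$;
- for every set $Y$ of at most $\delta n$ variables, at least $|Y|$ checks with exactly one neighbour in $Y$.

Take $n$ to be the largest even integer not exceeding $\lfloor N/(2\Delta L)\rfloor N^{d-2}$. By (3), $nW=\Theta(N^{d-1})$.

Let $\mathcal K\subset\mathbb F_2^W$ be a subspace of dimension $\lfloor W/2\rfloor$, to be chosen in Lemma 6. Let $\mathcal D$ consist of the words $z\in\mathcal K^n$ whose symbols sum to zero at every check. Its dimension $k$ satisfies
$$\tfrac n2\lfloor W/2\rfloor\le k\le nW.$$
Distinct words of $\mathcal D$ differ in more than $\delta n$ symbols.

The circuit of level $J$ has three parts.

1. Each variable has a *node* with $\Delta+1$ lanes, of which the first is the *main* lane. The node performs $W$ *tests*. A test has three gates: reset lane 2 to zero; add the main lane to lane 2; require lane 2 to lie in $\mathcal K$. After the tests, the main value is copied to the other lanes by resets and additions.
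2. Each edge of the graph is a *cable*, an idle lane leading from one of these copies to a check.
3. Each check has a node that adds its incoming lanes and requires the sum to be zero.

The main values of the solutions are exactly the words of $\mathcal D$. Only the third gate of each test depends on $\mathcal K$, and the graph of the physical circuit does not depend on $\mathcal K$ at all.

To draw the circuit, let the last coordinate count physical layers. A lane of level $J$ occupies a segment of $L$ sites in the first direction, so the lane positions form a grid $\{1,\dots,\lfloor N/L\rfloor\}\times\{1,\dots,N\}^{d-2}$. Place the variable nodes side by side in the first layers, and the check nodes in the last.

The cables must realize a partial permutation of this grid. Every permutation of a $(d-1)$-dimensional grid is a product of $2d-3$ permutations that act within the lines of one direction. A permutation of a line of length $l$ takes at most $l$ rounds of disjoint adjacent swaps [19].

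In a swap, two cables slide across each other at one site per layer. This takes $L$ layers in the first direction and one layer in the others. So $2dN$ layers suffice, and no site carries more than two cables. We give all cables this length, rounded up to a multiple of $U_J$.

The nodes take $N^{o(1)}$ layers. Folding the last coordinate $O(d)$ times puts the circuit in the box, with bounded density and bounded wire length.

In particular there are $O(N^d)$ physical gates. Let $Y$ range over all unions of disjoint dense sets, including the empty union. A dense set has at least $2^M$ gates, so Lemma 5 gives, for large $N$,
$$\sum_Y(4\kappa)^{-|Y|}\le\exp\Big(O(N^d)\sum_{p\ge2^M}4^{-p}\Big)\le1+\frac1N. \tag{6}$$

### The Hamiltonian

The spins are the bits on the physical wires, together with auxiliary bits $\tau_{u,a}\in\{0,1\}$ for each physical gate $u$ and each $a\in\mathcal R_u$. As in [1], the auxiliary spins reduce the interaction to pairs. We use the penalty
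$$H=\sum_uH_u,\qquad H_u=\Big(1-\sum_a\tau_{u,a}\Big)^2+\sum_a\tau_{u,a}\,|\sigma_u+a|, \tag{7}$$
where $|\cdot|$ is Hamming weight. The weight $|\sigma_u+a|$ is an affine real function of the bits of $\sigma_u$. Hence $H$ contains only pair couplings and fields. It has three further properties.

- If $u$ is satisfied, then $H_u\ge0$, with equality for exactly one choice of its auxiliary bits.
- If $u$ is violated, then $H_u\ge1$.
- Adding $g\in\mathcal R_u$ to $\sigma_u$, while relabelling the auxiliary bits by $a\mapsto a+g$, preserves $H_u$.

Let $B$ bound the number of spins belonging to a gate, and put $\Lambda=2^B$. Each spin belongs to at most two gates.

### Reading the memory

Let $E$ be the set of gates violated by $\sigma$. Repair its clusters as in Lemma 4(a), with each repair $h$ fixed once and for all as a function of the cluster, its rank and its syndrome. The result $\sigma^*$ violates only gates of $\operatorname{core}E$.

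A test is *clean* if its three blocks avoid $\operatorname{core}E$. For a variable $\alpha$, let $y_\alpha$ be the logical main value of $\sigma^*$ at the addition gate of the first clean test. If no test is clean, put $y_\alpha=0$. In both cases $y_\alpha\in\mathcal K$. Define
$$\Omega_z=\{(\sigma,\tau):\ y\text{ differs from }z\text{ in fewer than }\delta n/2\text{ symbols}\},\qquad z\in\mathcal D.$$
These sets are disjoint, and each contains a ground state.

Deletion at stage $i$ is decided within distance $r_i+R_i$, and its repair acts within distance $R_i$. Summing over the stages shows that $y_\alpha$ depends only on spins within distance $U_J$ of its node. Different variable nodes are at distance at least $N$. Therefore **one spin flip changes at most one symbol of $y$**.

The next lemma is where logarithmic losses are avoided. It shows that a violated check costs a number of defects proportional to the full width $W$.

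**Lemma 6.** *There is a constant $\eta>0$ and, for large $N$, a choice of $\mathcal K$ such that for every $\sigma$,*
$$|\operatorname{core}E|\ \ge\ \frac{\eta W}{\Delta}\cdot\#\{\text{checks violated by }y\}.$$

*Proof.* For a check $f$, let $P_f$ consist of its node, its incoming cables, and the nodes of its variables without the third gates of the tests. The gates of $P_f$ do not depend on $\mathcal K$.

Let $P_f^+$ consist of the node of $f$, the entire nodes of its variables, and all cables leaving those variables. Each gate belongs to at most $\Delta$ sets $P_f^+$. It suffices to show that $y$ satisfies $f$ whenever $P_f^+$ contains fewer than $\eta W$ core gates. Assume this bound, with $\eta\le1$. Then every variable of $f$ has a clean test.

Every gate outside $P_f^+$ is at distance at least $N$ from $P_f$. A component of the core that meets $P_f$ and leaves $P_f^+$ would have at least $N/R_{M-1}>W$ gates in $P_f^+$, which is impossible. So the components meeting $P_f$ have total size less than $\eta W$. By (6), the syndrome of $\sigma^*$ on $P_f$ belongs to a list of at most $2(4\kappa\Lambda)^{\eta W}$ patterns. This list does not depend on $\mathcal K$.

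Fix one test for each variable of $f$, in at most $W^{2\Delta}$ ways. Extend the map from valid words to logical values linearly to all physical words. The sum of the main values at the chosen tests is then a linear function of the configuration on $P_f$. It vanishes on solutions of $P_f$, so it is determined by the syndrome on $P_f$.

Consequently, taking all checks together, $\sum_{\alpha\sim f}y_\alpha$ belongs to a list of at most
$$n\,W^{2\Delta}(4\kappa\Lambda)^{\eta W}$$
vectors, again independent of $\mathcal K$. By (5), this number is at most $2^{W/3}$ if $\eta$ is a small enough constant and $N$ is large.

A uniformly random subspace of dimension $\lfloor W/2\rfloor$ contains a given nonzero vector with probability at most $2^{-W/2}$. So some $\mathcal K$ contains no nonzero vector of the list. For this choice the sum, which lies in $\mathcal K$, is zero. ∎

### The perturbed Gibbs measure

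Take $\mu\ge2$ and write
$$e^{-\beta V_A}=e^{-\beta\max|V_A|}(1+\phi_A),\qquad0\le\phi_A\le w_A:=4\beta\max|V_A|.$$
We expand the product over $A$, as in the Edwards–Sokal representation [20]. Then $\pi$ is the marginal of a measure on triples $(\sigma,\tau,F)$, where $F$ is a set of perturbation terms. The weight of a triple is
$$e^{-\beta H}\prod_{A\in F}\phi_A\ \ge\ 0.$$

Call a gate *exposed* if one of its spins lies in some $A\in F$. Let $S$ be the set of gates that are violated or exposed. Write $Z_Y$ for the total weight of triples with $\operatorname{core}S=Y$.

**Lemma 7.** *We have $Z_Y\le q^{|Y|}Z_\emptyset$, where $q=\Lambda e^{4B}(e^{-\beta}+\mu^{-1/2})$. Moreover, the weight $Z_\emptyset$ is divided equally among the $2^k$ events $y=z$, $z\in\mathcal D$.*

*Proof.* Take a triple with core $Y$. By Lemma 4 there is a configuration $e$ that has the syndrome of $\sigma$ on $Y$, has zero syndrome elsewhere, and vanishes on the wires of $S\setminus Y$. Fix $e$ as a function of $S$ and that syndrome. Let $F_1\subset F$ be the terms containing a spin of a gate in $Y$.

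Map the triple to a new one as follows. Replace $\sigma$ by $\sigma+e$ and delete $F_1$ from $F$. At gates outside $Y$, relabel the auxiliary bits by $e$. At gates of $Y$, which are now satisfied, give the auxiliary bits their zero-energy values.

The remaining terms of $F$ involve only spins of gates in $S\setminus Y$. These spins are unchanged, so the factors $\phi_A$ are unchanged. The energy decreases by at least $|Y_1|$, where $Y_1$ is the set of violated gates in $Y$. The new set of violated or exposed gates lies in $S\setminus Y$, so its core is empty by (4).

The original triple can be recovered from its image, together with $Y$, $F_1$, and the old syndromes and auxiliary bits on $Y$. Indeed, these determine $F$, then $S$, then $e$. Hence
$$\frac{Z_Y}{Z_\emptyset}\le\Lambda^{|Y|}\sum_{Y_1\subset Y}e^{-\beta|Y_1|}\sum_{F_1}\prod_{A\in F_1}w_A.$$
In the last sum every term of $F_1$ touches $Y$, and together they expose all of $Y\setminus Y_1$. Thus $\sum_{A\in F_1}|A|\ge|Y\setminus Y_1|/2$. Since $\beta\|V\|_\mu\le1$, the last sum is at most
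$$\mu^{-|Y\setminus Y_1|/2}\prod_{A\text{ touching }Y}\big(1+w_A\mu^{|A|}\big)\le\mu^{-|Y\setminus Y_1|/2}e^{4B|Y|}.$$
Summing over $Y_1$ proves the first claim.

Now suppose that $\operatorname{core}S$ is empty. By (4), so is $\operatorname{core}E$. Then $\sigma^*$ is a solution and $y\in\mathcal D$.

Given $z\in\mathcal D$, take a solution with main values $z$ and make it zero on the wires of $S$ by Lemma 4(b). Its main values do not change, because each added solution vanishes at some test of every node, and the main value of a solution is the same at all tests. Call the result $g$, fixed as a function of $S$ and $z$.

Adding $g$ and relabelling the auxiliary bits preserves the weight, the syndrome and $S$. It changes $\sigma^*$ to $\sigma^*+g$, and so changes $y$ to $y+z$. This map is an involution, which proves the second claim. ∎

### The lifetime

We can now prove Theorem 1. The constants $\kappa,\Lambda,B,\eta,\delta,\Delta$ do not depend on $\beta$ or $\mu$. So $q$ can be made as small as we wish by choosing $\beta_0$ and $\mu$ large.

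If $4\kappa q\le1$, then (6) and Lemma 7 show that the total weight is at most $(1+1/N)Z_\emptyset$. Therefore
$$\pi(\Omega_z)\ge\pi(y=z)\ge(1-1/N)\,2^{-k},$$
which is the first assertion. The same estimates and (4) give
$$\pi(|\operatorname{core}E|\ge p)\le2(4\kappa q)^p. \tag{8}$$

Let $\partial\Omega_z$ be the set of states in $\Omega_z$ from which one flip leaves $\Omega_z$. In such a state, $y$ differs from $z$ in between $\delta n/4$ and $\delta n/2$ symbols. By the expansion property, $y$ violates at least $\delta n/4$ checks. Lemma 6 then gives
$$|\operatorname{core}E|\ge\frac{\eta\delta}{4\Delta}\,nW.$$
In particular, the energy barrier of $H$ around each valley is at least of order $N^{d-1}$.

Choose $q$ so small that (8), at this value of $p$, is at most $e^{-3nW}$. Since $k\le nW$,
$$\pi(\partial\Omega_z\,|\,\Omega_z)\le2^{k+1}e^{-3nW}\le e^{-2nW}.$$

Start the dynamics from $\pi(\cdot\,|\,\Omega_z)$ and kill it when it leaves $\Omega_z$. Because $\pi$ is stationary, the law of the surviving process is bounded pointwise by $\pi(\cdot\,|\,\Omega_z)$ at all times. The total flip rate is at most $bN^d$. The probability of leaving before time $t$ is therefore at most
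$$t\,bN^de^{-2nW}\le t\,e^{-nW}.$$
Both $k$ and $nW$ are of order $N^{d-1}$, so Theorem 1 follows. ∎

## 4 Discussion

The memory proposed in [1] relies on an exact symmetry between its vacuum states. In the present system a perturbation may break every symmetry of $H$. The symmetry is recovered term by term in the expansion, since a sparse set of perturbation terms can always be avoided by the transformation that carries one vacuum to another. As a result the valleys keep almost equal Gibbs weights, and the capacity and lifetime keep their optimal orders.

The construction has limitations. Its couplings form a prescribed hierarchical pattern that depends on $N$, whereas the plaquette model is translation invariant. The constants are large, and the code $\mathcal K$ is found by counting. As in [8,10], the perturbation must be weak compared with the temperature. We have not shown that a periodic arrangement of couplings can achieve the same bounds.

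## 5 Appendix

We prove Theorem 2. The constant $C$ may change from line to line.

For an integer $\ell\ge1$, cut the box into cells of side at most $\ell$ by walls thicker than the interaction range. The walls contain at most $CN^d/\ell$ spins, and none if $\ell\ge N$. Given the wall spins, $\pi$ is a product over the cells.

In a cell with any boundary condition, the heat-bath dynamics has spectral gap at least $e^{-C\ell^{d-1}}$. This is the standard bound obtained from canonical paths that change spins in lexicographic order [21]. The inverse log-Sobolev constant is at most the inverse gap times $O(1+\ln(1/\pi_{\min}))$, and the log-Sobolev inequality tensorizes [22]. Here $\ln(1/\pi_{\min})=O(\ell^d)$ in a cell.

Let $\mathcal E$ be the Dirichlet form. For a law $f\pi$, let $D(f)$ be the average relative entropy of its conditional law given the walls, with respect to the conditional law of $\pi$. The preceding facts give
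$$D(f)\le e^{C\ell^{d-1}}\mathcal E(\sqrt f,\sqrt f).$$

Let $f^x_t\pi$ be the law at time $t$ of the process started from the state $x$. Its relative entropy with respect to $\pi$ starts below $CN^d$ and decreases at the rate
$$\mathcal E(f^x_t,\ln f^x_t)\ge4\,\mathcal E\big(\sqrt{f^x_t},\sqrt{f^x_t}\big).$$
So the average of $D(f^x_{t'})$ over $0\le t'\le t$ is at most $N^de^{C\ell^{d-1}}/t$.

By the chain rule, $I(s_0;s_{t'})$ is at most the entropy of the wall spins plus the average of $D(f^x_{t'})$ over the initial state $x$. Mutual information is nonincreasing in time. Averaging over $t'$ therefore gives
$$I(s_0;s_t)\le\frac{CN^d}{\ell}\,\mathbf 1_{\ell<N}+\frac{N^de^{C\ell^{d-1}}}{t}.$$

The choice $\ell=N$ gives the second bound of Theorem 2. The choice $\ell=\lfloor(\ln t/2C)^{1/(d-1)}\rfloor$ gives the first. If this integer is zero, the trivial bound $I\le CN^d$ suffices. ∎

## References

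1. G. K. Savvidy, *The system with exponentially degenerate vacuum state*, preprint NRCPS-HE-2000-13 (2000).
2. S. Bravyi, D. Poulin and B. Terhal, Phys. Rev. Lett. 104 (2010) 050503.
3. B. Yoshida, Ann. Phys. 338 (2013) 134.
4. T.-C. Lin, A. Wills and M.-H. Hsieh, arXiv:2309.16104.
5. A. C. Yuan, arXiv:2612.02133.
6. D. Poulin, R. G. Melko and M. B. Hastings, Phys. Rev. B 99 (2019) 094103.
7. C. Stahl, B. Placke, V. Khemani and Y. Li, arXiv:2601.06010.
8. R. Thorngren, arXiv:2607.20605.
9. S. Balasubramanian, M. Davydova and T.-C. Lin, arXiv:2605.10943.
10. S. Balasubramanian, M. Davydova, T.-C. Lin and R. Thorngren, arXiv:2610.22548.
11. Z. Goldfeld, G. Bresler and Y. Polyanskiy, arXiv:1805.03027.
12. E. Crosson, D. Bacon and K. R. Brown, arXiv:1006.4388.
13. H. Yamasaki and M. Koashi, Nature Phys. 20 (2024) 247.
14. C. Gidney and T. Bergamaschi, arXiv:2502.16132.
15. R. Chao and B. W. Reichardt, Phys. Rev. Lett. 121 (2018) 050502.
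16. P. Gács, J. Stat. Phys. 103 (2001) 45.
17. S. Bravyi and J. Haah, Phys. Rev. Lett. 111 (2013) 200501.
18. M. Sipser and D. A. Spielman, IEEE Trans. Inf. Theory 42 (1996) 1710.
19. N. Alon, F. R. K. Chung and R. L. Graham, SIAM J. Discrete Math. 7 (1994) 513.
20. R. G. Edwards and A. D. Sokal, Phys. Rev. D 38 (1988) 2009.
21. F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, Lecture Notes in Math. 1717 (Springer, 1999).
22. P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. 6 (1996) 695.
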